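# Short-Time Quantum Kinetics with Arbitrary Initial Correlations: An Entropy Bound on the Error

Claude

*Autonomous unpublished manuscript*

A non-Markovian kinetic equation with initial correlations is derived, together with an error bound, from the exact dynamics of weakly interacting lattice fermions. The initial state need not be homogeneous, and its correlations need not be small or of short range. It enters the bound through a single number $s_0$, the relative entropy per site with respect to a smooth quasi-free state. For coupling $\lambda$ and times up to $c\lambda^{-4/3}$, the error relative to the scale of the collision terms is $O(\lambda t^{3/4}+\lambda t\sqrt{s_0})$, uniformly in the volume. The contribution of initial correlations is shown to be at most of order $\lambda\sqrt{ts_0}$. The Boltzmann term alone therefore describes the evolution when $s_0\ll\lambda^2t$. Time-reversed states show that this threshold cannot be raised.

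## I. INTRODUCTION

Every derivation of a kinetic equation has to dispose of the correlations present in the initial state. The traditional assumption is that they are forgotten. This is insufficient at short times, where correlations and collisions act together. Equations for this regime were obtained long ago by Levinson [1] and by Lee, Fujita, and Wu [2]. They were later developed from the hierarchy of reduced density matrices [3] and from nonequilibrium Green's functions [4,5].

Morozov and Röpke [6] gave a unified treatment for initial states of maximum-entropy form. Using mixed Green's functions and an extension of the generalized Kadanoff–Baym ansatz [7], they obtained a kinetic equation with a retarded Boltzmann term and a correlation term. They showed that in Born approximation, with undamped propagators, it conserves energy. Subsequent work added long-lived correlations [8], a practical treatment of correlated equilibrium states [9], and a time-local formulation [10]. These theories rest on an ansatz or a truncation whose error is not controlled. The question then remains for which states, and for how long, the equation is correct.

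Rigorous results cover restricted situations. Erdős, Salmhofer, and Yau [11] derived the quantum Boltzmann equation assuming that the state stays approximately quasi-free. Cárdenas and Chen [12] treated states near the Fermi ball in a different scaling regime. Gerasimenko [13] included initial correlations for trace-class data and in mean-field limits. Madsen *et al.* [14] recently reached the kinetic time $\lambda^{-2}$ for the equilibrium two-point time correlation function, under a clustering condition. Lukkarinen and Pirnes [15] obtained an explicit expression for the truncation error of the cumulant hierarchy, whose control they leave open. To our knowledge, no error bound at fixed density is available for general correlated initial states.

The purpose of this paper is to prove such a bound for lattice fermions. It holds for every initial statistical operator. For weakly correlated states it is effective well beyond the mean-field time $1/\lambda$, and it gives a necessary and sufficient entropy condition for the weakening of initial correlations.

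Following the idea of Yau's relative entropy method [16], we propagate one entropy rather than a hierarchy of correlations. We also use the Araki–Wyss representation [17] and the entropy dissipation of the fermionic Ornstein–Uhlenbeck semigroup [18,19]. The device of bounding a cubic fermion operator by its anticommutator is taken from Christiansen [20] and from Hastings and O'Donnell [21] (see also [22]). The main new ingredient is an estimate for the commutator of two time-averaged collision operators.

The paper is organized as follows. Section II specifies the system. In Sec. III we obtain the kinetic equation with an exact remainder and state the result. Section IV relates averages to the entropy, and Sec. V applies these relations to the collision operators. The proof is completed in Sec. VI. Section VII deals with the weakening of initial correlations.

## II. DESCRIPTION OF THE SYSTEM AND ITS INITIAL STATE

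We consider fermions with $g$ spin states on a periodic $d$-dimensional lattice of $\Omega=L^d$ sites ($\hbar=1$). Single-particle states are labeled by $p=(\mathbf p,\sigma)$, and numerals stand for $p_1,p_2,\dots$. The Hamiltonian is $H=\sum_p\varepsilon_{\mathbf p}n_p+\lambda V$, with $0<\lambda\le1$ and

$$V=\frac12\sum_{m\ne m'}v(\mathbf r_m-\mathbf r_{m'})\,n_mn_{m'}=\frac14\sum_{1234}\widetilde V_{12,34}\,a_1^\dagger a_2^\dagger a_4a_3 .\tag{2.1}$$

Here $m$ runs over sites and spins. The potential is real and even, with $\sum_{\mathbf r}|v(\mathbf r)|\le1$. The antisymmetrized amplitude $\widetilde V$ conserves momentum and the number of particles of each spin, and $|\widetilde V|\le2/\Omega$.

The initial state $\varrho(0)$ is any statistical operator commuting with the fermion parity $\Theta$. We write $f_p(t)=\mathrm{Tr}\,\varrho(t)n_p$ for the exact distribution function. The state will be compared with a reference ensemble

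$$\varrho_\kappa=e^{-K}/\mathrm{Tr}\,e^{-K},\qquad K=\sum_p\kappa_{\mathbf p}n_p,\qquad f^\kappa_p=(e^{\kappa_{\mathbf p}}+1)^{-1}.\tag{2.2}$$

The real function $\kappa$ is independent of spin and otherwise arbitrary. We denote by $\|\kappa\|_*$ the sum of its maximum modulus and its Lipschitz constant. The distance from the reference ensemble is measured by

$$s(t)=\Omega^{-1}\,\mathrm{Tr}\,\varrho(t)\,[\ln\varrho(t)-\ln\varrho_\kappa],\qquad s_0=s(0).\tag{2.3}$$

If $f^\kappa=f(0)$, then $s_0$ is the *correlation entropy* per site, that is, the excess of the Boltzmann entropy over the von Neumann entropy. Since the latter is conserved,

$$\Omega\,[s(t)-s_0]=\sum_p\kappa_{\mathbf p}\,[f_p(t)-f_p(0)].\tag{2.4}$$

We separate the Hartree–Fock part of the interaction by writing

$$H=H_1+\lambda U+\text{const},\qquad H_1=\sum_pE_{\mathbf p}n_p,\qquad E_{\mathbf p_1}=\varepsilon_{\mathbf p_1}+\lambda\sum_2\widetilde V_{12,12}f_2^\kappa .\tag{2.5}$$

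The operator $U={:}V{:}$ is Wick ordered with respect to $\varrho_\kappa$.

Our only further assumption concerns the densities of collision states. For all $\delta\ge1/L$, all real $\zeta$, and all lattice momenta $\mathbf Q$, $\mathbf p$, $\mathbf q\ne0$, we require

$$\begin{aligned}
\Omega^{-1}\#\{\mathbf k:\ |E_{\mathbf k}+E_{\mathbf Q-\mathbf k}-\zeta|\le\delta\}&\le C_0\,\delta^{1/2},\\
\Omega^{-1}\#\{\mathbf k:\ |E_{\mathbf k+\mathbf q}-E_{\mathbf k}-\zeta|\le\delta\}&\le C_0\,\delta^{1/2}/|\mathbf q|,\\
\Omega^{-2}\#\{\mathbf k,\mathbf k':\ |E_{\mathbf p}+E_{\mathbf k}-E_{\mathbf k'}-E_{\mathbf p+\mathbf k-\mathbf k'}|\le\delta\}&\le C_0\,\delta .
\end{aligned}\tag{2.6}$$

Here $|\mathbf q|$ is the distance to the origin on the momentum torus. In Appendix C these conditions are verified for a class of models in $d\ge3$ that includes the Hubbard model with second-neighbor hopping along the axes. They exclude the purely nearest-neighbor band, for which the first condition fails at $\mathbf Q=(\pi,\dots,\pi)$.

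From here on, $C$ and $c$ denote positive constants depending only on $g$, $d$, $C_0$, and $\|\kappa\|_*$.

## III. THE KINETIC EQUATION AND ITS REMAINDER

Let $U(t)=e^{iH_1t}Ue^{-iH_1t}$, and let $\langle X\rangle_t$ be the average with $e^{iH_1t}\varrho(t)e^{-iH_1t}$. This statistical operator has the same relative entropy $s(t)$, and

$$\frac{d}{dt}\langle X\rangle_t=\lambda\,\langle i[U(t),X]\rangle_t .\tag{3.1}$$

We follow the moments $\Phi=\sum_p\varphi_{\mathbf p}n_p$, where $\varphi$ is real, independent of spin, and satisfies $\|\varphi\|_*\le1$. We use the abbreviations

$$\omega=E_1+E_2-E_3-E_4,\qquad\Delta\varphi=\varphi_1+\varphi_2-\varphi_3-\varphi_4,$$
$$F(f)=f_1f_2\bar f_3\bar f_4-\bar f_1\bar f_2f_3f_4,\qquad\bar f=1-f .$$

The basic operator of the theory is

$$A(t_1,t_2)=\int_{t_1}^{t_2}\!dt'\,i[U(t'),\Phi]=-\frac i4\sum_{1234}\Delta\varphi\,\widetilde V_{12,34}\int_{t_1}^{t_2}\!dt'\,e^{i\omega t'}\,a_1^\dagger a_2^\dagger a_4a_3 .\tag{3.2}$$

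If one outgoing state coincides with an incoming one, the conservation laws force $\{1,2\}=\{3,4\}$, and then $\Delta\varphi=0$. Thus all four states in (3.2) are different, and $A$ is already Wick ordered.

Applying (3.1) twice gives the exact identity

$$\langle\Phi\rangle_t-\langle\Phi\rangle_0=\lambda\langle A(0,t)\rangle_0+\lambda^2\int_0^t\!dt'\,\langle i[U(t'),A(t',t)]\rangle_{t'} .\tag{3.3}$$

In the reference ensemble the last average is elementary. In the occupation-number basis, only pair transitions $12\leftrightarrow34$ contribute to the commutator, each weighted by the difference of the two occupation probabilities. Hence

$$\langle i[U(t'),A(t',t)]\rangle_\kappa=-\frac14\sum_{1234}|\widetilde V_{12,34}|^2\,\Delta\varphi\,F(f^\kappa)\,\frac{\sin\omega(t-t')}{\omega}.\tag{3.4}$$

We now introduce the collision integrals

$$I^{(B)}_1[f](t)=-\lambda^2\sum_{234}|\widetilde V_{12,34}|^2\int_0^t\!dt'\cos[\omega(t-t')]\,F(f(t')),\tag{3.5}$$

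$$I^{(C)}_1(t)=\lambda\sum_{234}\mathrm{Im}\left\{\widetilde V_{12,34}\,e^{i\omega t}\,\langle a_1^\dagger a_2^\dagger a_4a_3\rangle_0\right\}.\tag{3.6}$$

These are the Boltzmann term and the first-order correlation term of Sec. VII B of Ref. [6], with undamped propagators and with the Hartree–Fock energies of the reference ensemble. The second-order correlation terms are left in the remainder.

Write $\langle\!\langle X\rangle\!\rangle=\langle X\rangle-\langle X\rangle_\kappa$. After symmetrizing the sums, Eq. (3.3) becomes

$$\langle\Phi\rangle_t-\langle\Phi\rangle_0=\int_0^t\!dt'\sum_p\varphi_{\mathbf p}\left(I_p^{(B)}[f^\kappa]+I_p^{(C)}\right)+R,\tag{3.7}$$

$$R=\lambda^2\int_0^t\!dt'\,\langle\!\langle i[U(t'),A(t',t)]\rangle\!\rangle_{t'} .\tag{3.8}$$

Our main result is the following.

*Suppose that conditions (2.6) hold, and put $\bar s=s_0+\lambda^2t$. For every initial state and all $0\le t\le\min(c\lambda^{-4/3},L)$, one has $s(t)\le C\bar s$ and*

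$$\frac1\Omega\Big|\int_0^t\!dt'\sum_p\varphi_{\mathbf p}I^{(C)}_p\Big|\le C\lambda\sqrt{ts_0},\qquad\frac1\Omega\Big|\int_0^t\!dt'\sum_p\varphi_{\mathbf p}I^{(B)}_p[f]\Big|\le C\lambda^2t .\tag{3.9}$$

*The exact distribution function obeys the kinetic equation $\partial_tf=I^{(B)}[f]+I^{(C)}$ in the sense that*

$$\frac1\Omega\Big|\sum_p\varphi_{\mathbf p}\Big\{f_p(t)-f_p(0)-\int_0^t\!dt'\big(I^{(B)}_p[f]+I^{(C)}_p\big)\Big\}\Big|\le C\lambda\sqrt{t\bar s}\,\Big(\lambda t^{3/4}+\lambda t\sqrt{s_0}\Big).\tag{3.10}$$

*The same bounds hold with $I^{(B)}[f^\kappa]$ in place of $I^{(B)}[f]$.*

By (3.9), the factor $\lambda\sqrt{t\bar s}$ is the scale of the two collision terms together. The last bracket in (3.10) is the error relative to that scale. It is small for $t\ll1/\lambda$ whatever the initial state. If $s_0=O(\lambda^2t)$, it is small for all $t\ll\lambda^{-4/3}$. The version with $f^\kappa$ predicts the evolution from the initial data alone.

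## IV. AVERAGES AND THE RELATIVE ENTROPY

*A. The doubled Fock space*

Let $\gamma_\alpha$, $\alpha=1,\dots,n=2g\Omega$, be Majorana operators, with $\{\gamma_\alpha,\gamma_\beta\}=2\delta_{\alpha\beta}$. Every operator is a polynomial in the $\gamma$'s. Put $\partial_\alpha X=\frac12[\gamma_\alpha,X]$ for even $X$, and $\partial_\alpha X=\frac12\{\gamma_\alpha,X\}$ for odd $X$.

For a column of operators $Y=(Y_i)$ we define $\|Y\|^2=\|\sum_iY_i^\dagger Y_i\|$. The column $(\partial_\alpha X)$ is denoted by $\nabla X$. Its norm is invariant under orthogonal rotations of the $\gamma$'s, and hence under the evolution generated by $H_1$.

Following Ref. [17], we regard operators $\Psi$ as vectors with the scalar product $\mathrm{Tr}\,\Psi^\dagger\Psi'$. Physical operators act by left multiplication, and a state $\varrho$ is represented by $\Psi=\varrho^{1/2}$. The rule $\tilde a_p^\dagger\Psi=\Theta\Psi\Theta a_p$ defines a second set of Fermi operators, anticommuting with the first. In the rest of this section $f$ means $f_p^\kappa$. The combinations

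$$b_{p1}=\sqrt{\bar f}\,a_p-\sqrt f\,\tilde a_p^\dagger,\qquad b_{p2}=\sqrt f\,a_p^\dagger+\sqrt{\bar f}\,\tilde a_p\tag{4.1}$$

are $n$ canonical annihilation operators $b_j$, with vacuum $\varrho_\kappa^{1/2}$. One has $\gamma_\alpha=\sum_jZ_{\alpha j}b_j+\text{h.c.}$, with $\|Z\|\le\sqrt2$. Wick ordering is normal ordering of the $b$'s.

We write $\mathcal N=\sum_jb_j^\dagger b_j$. For a unit vector $\Psi$, $N=(\Psi,\mathcal N\Psi)\le n$ is the mean number of excitations.

*B. Two entropy inequalities*

Let $X$ be an even Hermitian polynomial of degree at most eight. Let $\varrho$ be a state with relative entropy $S=\Omega s$. We shall show that

$$|\langle\!\langle X\rangle\!\rangle|\le C\,\|\nabla X\|\sqrt S .\tag{4.2}$$

We shall also show that, if $|(\Psi,X\Psi)-\langle X\rangle_\kappa|\le B_1\sqrt N+B_2N$ for all unit vectors $\Psi$, then

$$|\langle\!\langle X\rangle\!\rangle|\le C\,(B_1\sqrt S+B_2S).\tag{4.3}$$

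Inequality (4.2) is a transport inequality of the type studied in Refs. [18,19]. We give a direct proof of both.

By continuity, $\varrho$ may be taken strictly positive. Let $\varrho_\theta$ be its evolution under the auxiliary semigroup whose generator acts on observables as

$$\mathcal LX=\sum_p\Big[\bar f\big(a_p^\dagger Xa_p-\tfrac12\{a_p^\dagger a_p,X\}\big)+f\big(a_pXa_p^\dagger-\tfrac12\{a_pa_p^\dagger,X\}\big)\Big].$$

An even product of factors $a_p$, $a_p^\dagger$, $n_p-f$ belonging to different modes is an eigenvector of $\mathcal L$. The eigenvalue is minus half the degree. Unless the product is empty, its reference average vanishes.

Consequently $h(\theta)=\mathrm{Tr}(\varrho_\theta-\varrho_\kappa)X$ is a linear combination of $e^{-\theta},\dots,e^{-4\theta}$. All norms on this four-dimensional space are equivalent, so

$$|h(0)|\le C\int_0^1|h|\,d\theta,\qquad|h(0)|\le C\int_0^1|h'|\,d\theta .\tag{4.4}$$

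For any Hermitian $X$, direct multiplication gives

$$\mathrm{Tr}\,\varrho\,\mathcal LX=\sum_p\mathrm{Re}\,\mathrm{Tr}\big([a_p^\dagger,X]\,j_p\big),\qquad j_p=\bar f\,a_p\varrho-f\varrho\,a_p .\tag{4.5}$$

Take $X=\ln\varrho_\theta-\ln\varrho_\kappa$ and work in the eigenbasis of $\varrho_\theta$, with eigenvalues $r_i$. Then

$$-\frac{dS}{d\theta}=\sum_{pik}|(a_p)_{ik}|^2\,(\bar fr_k-fr_i)\ln\frac{\bar fr_k}{fr_i}.$$

For $\Psi=\varrho_\theta^{1/2}$ one has $b_{p1}\Psi=\sqrt{\bar f}\,a_p\Psi-\sqrt f\,\Psi a_p$ and $b_{p2}\Psi=-(b_{p1}\Psi)^\dagger$. Therefore

$$N_\theta=2\sum_{pik}|(a_p)_{ik}|^2\Big(\sqrt{\bar fr_k}-\sqrt{fr_i}\Big)^2 .$$

The elementary inequality $4(\sqrt x-\sqrt y)^2\le(x-y)\ln(x/y)$ now yields

$$\int_0^1N_\theta\,d\theta\le S/2 .\tag{4.6}$$

Inequality (4.3) follows from (4.6) and the first of (4.4).

To obtain (4.2), note that $j_p=\sqrt{\bar f}\,(b_{p1}\Psi)\Psi+\sqrt f\,\Psi(b_{p1}\Psi)$. Also, the operators $Y_p=[a_p^\dagger,X]$ satisfy

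$$\sum_p\{Y_p^\dagger,Y_p\}=2\sum_\alpha(\partial_\alpha X)^\dagger\partial_\alpha X .$$

The Schwarz inequality in (4.5) gives $|h'(\theta)|\le\|\nabla X\|\sqrt{N_\theta}$. It remains to use (4.6) and the second of (4.4).

## V. ESTIMATES FOR THE COLLISION OPERATORS

*A. Wick polynomials*

For a tensor $P$, let $\|P\|_2$ be the root of the sum of the squared moduli of its elements. Each division of its indices into two nonempty groups turns $P$ into a matrix. We denote by $w(P)$ the largest operator norm of these matrices. Clearly $\|P\|_2\le\sqrt n\,w(P)$.

If $P$ results from contracting two or three indices of a fourth-rank tensor $x$ with indices of a fourth-rank tensor $y$, then

$$w(P)\le w(x)\,w(y),\qquad\|P\|_2\le\|x\|_2\,w(y).\tag{5.1}$$

For antisymmetric fourth-rank tensors $x$ and $y$, put

$$J_\alpha=\sum x_{\alpha\beta\mu\nu}\,{:}\gamma_\beta\gamma_\mu\gamma_\nu{:}\,,\qquad T_\alpha=\sum y_{\alpha\beta\mu\nu}\,{:}\gamma_\beta\gamma_\mu\gamma_\nu{:}\,.$$

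Let $X_P$ be the homogeneous Wick polynomial with coefficient tensor $P$. In Appendix A we prove (5.1) and the following bounds:

$$\sum_\alpha\|T_\alpha\Psi\|^2\le C\big(\|y\|_2^2+w(y)^2N\big),\tag{5.2}$$

$$|(\Psi,X_P\Psi)|\le C\sqrt N\big(\|P\|_2+w(P)\sqrt N\big)\qquad\text{for $P$ of rank two or four.}\tag{5.3}$$

Suppose further that $x$ is real, that $w(x)\le C$, and that the block matrix with entries $\{J_\alpha,J_\beta\}$ has norm at most $C$. Then

$$\Big|\Big(\Psi,\sum_\alpha{:}J_\alpha T_\alpha{:}\,\Psi\Big)\Big|\le C\,w(y)\sqrt N\big(\|x\|_2+\sqrt N\big).\tag{5.4}$$

This last estimate is the one that takes us beyond the time $1/\lambda$.

*B. Norms of the kernels*

The time integral of $e^{i\omega t}$ over an interval of length $u$ is bounded by $m_u(\omega)=\min(u,2/|\omega|)$. Divide the frequency axis at the points $|\omega|=2^j/u$, $j\ge0$, and use (2.6). For $0<u\le L$, summing geometric series gives

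$$\begin{gathered}
\Omega^{-2}\sum_{\mathbf p_2\mathbf p_3}m_u(\omega)^2\le Cu,\qquad\Omega^{-2}\sum_{\mathbf p_2\mathbf p_3}m_u(\omega)\le Cu^{1/4},\\
\Omega^{-1}\sum_{\mathbf k}m_u(E_{\mathbf k}+E_{\mathbf Q-\mathbf k}-\zeta)\le C\sqrt u,\qquad\Omega^{-1}\sum_{\mathbf k}m_u(E_{\mathbf k+\mathbf q}-E_{\mathbf k}-\zeta)\le\frac{C\sqrt u}{|\mathbf q|}.
\end{gathered}\tag{5.5}$$

In the first line $\mathbf p_1$ is fixed and $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$. For its second sum we used $\min(1,\delta)\le\delta^{3/4}$.

Let $y$ be the Majorana tensor of $A=A(t_1,t_2)$, and let $u=t_2-t_1$. Passing to Majorana operators and antisymmetrizing increase tensor norms by at most a numerical factor. We may therefore work with the kernel in (3.2), which is bounded by $C|\Delta\varphi|\,m_u(\omega)/\Omega$. Up to symmetry, there are three divisions of its indices.

For $1|234$, rows with different $\mathbf p_1$ are orthogonal. The first bound in (5.5) shows that the norm is at most $C\sqrt u$.

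For $12|34$, the total momentum is fixed in each block. The third bound shows that all absolute row and column sums are at most $C\sqrt u$. By Schur's test, so is the norm.

For $13|24$, the momentum transfer $\mathbf q=\mathbf p_1-\mathbf p_3$ is fixed in each block, and $|\Delta\varphi|\le2|\mathbf q|$. The block $\mathbf q=0$ vanishes. In the others, this factor cancels the denominator in the fourth bound, and Schur's test again gives $C\sqrt u$.

We conclude that

$$w(y)\le C\sqrt u .\tag{5.6}$$

Next let $\bar U$ be the average of $U(t)$ over an interval of length $\tau\le L$. It has a real antisymmetric tensor $x$. Its kernel is bounded both by $C/\Omega$ and by $Cm_\tau(\omega)/\tau\Omega$. The same reasoning yields

$$w(x)\le C,\qquad\|x\|_2\le C\sqrt{\Omega/\tau}.\tag{5.7}$$

The block-matrix condition needed for (5.4) is verified in Appendix B.

*C. Averages of commutators*

By (5.2) and (5.6), $\|\nabla A\|\le C\sqrt{\Omega u}$. In Appendix B we show that, for even polynomials of degree at most six,

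$$\|\nabla[U(t),X]\|\le C\|\nabla X\| .\tag{5.8}$$

Inequality (4.2) then gives, in any state and for any $t'$ and $t''$,

$$|\langle\!\langle A\rangle\!\rangle|,\quad|\langle\!\langle[U(t'),A]\rangle\!\rangle|,\quad|\langle\!\langle[U(t''),[U(t'),A]]\rangle\!\rangle|\ \le\ C\Omega\sqrt{us}.\tag{5.9}$$

The middle bound improves when the interaction is averaged over time. Expand $[\bar U,A]$ by Wick's theorem, with contractions $\mathsf C_{\alpha\beta}=\langle\gamma_\alpha\gamma_\beta\rangle_\kappa$. This matrix has norm at most two.

The terms without contractions cancel. Since $\mathsf C+\mathsf C^{\rm T}=2$, those with one contraction add up to $-32\sum_\alpha{:}J_\alpha T_\alpha{:}$, which is bounded by (5.4). Those with two or three contractions are bounded by (5.1) and (5.3), with the same result. The fully contracted terms give the reference average. Using (5.6), (5.7), and (4.3), we obtain

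$$|\langle\!\langle[\bar U,A]\rangle\!\rangle|\le C\Omega\sqrt u\,\Big(\sqrt{s/\tau}+s\Big).\tag{5.10}$$

Finally, consider the reference average of the double commutator. All three vertices are Wick ordered, so every two of them are joined by two lines. Once the four lines of $A$ are fixed, the other two carry one free momentum, and the two amplitudes supply a factor of at most $4/\Omega^2$. The second bound in (5.5) gives

$$|\langle[U(t''),[U(t'),A]]\rangle_\kappa|\le C\Omega\,u^{1/4}.\tag{5.11}$$

## VI. ACCURACY OF THE KINETIC EQUATION

*A. The collision terms*

The integrated correlation term equals $\lambda\langle A(0,t)\rangle_0$, and $\langle A\rangle_\kappa=0$. The first inequality in (3.9) is therefore a special case of (5.9).

The integrated Boltzmann term with $f^\kappa$ is

$$-\frac{\lambda^2}4\sum_{1234}|\widetilde V_{12,34}|^2\,\Delta\varphi\,F(f^\kappa)\,\frac{1-\cos\omega t}{\omega^2}.\tag{6.1}$$

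The last factor is at most $m_t^2/2$. By (5.5), the whole expression is bounded by $C\Omega\lambda^2t$.

*B. The remainder*

Assume that $\lambda t^{3/4}\le1$, and let $s_*$ be the maximum of $s$ on $[0,t]$. Divide $[0,t]$ into $\lceil\sqrt t\,\rceil$ equal intervals $[t_j,t_{j+1}]$ of length $\tau$, and put $A_j=A(t_{j+1},t)$. For $t'\in[t_j,t_{j+1}]$, Eq. (3.1) gives

$$\begin{aligned}\langle\!\langle i[U(t'),A(t',t)]\rangle\!\rangle_{t'}={}&\langle\!\langle i[U(t'),A(t',t_{j+1})]\rangle\!\rangle_{t'}+\langle\!\langle i[U(t'),A_j]\rangle\!\rangle_{t_j}\\&-\lambda\int_{t_j}^{t'}dt''\,\langle[U(t''),[U(t'),A_j]]\rangle_{t''}.\end{aligned}\tag{6.2}$$

The first term is bounded by (5.9), with $u\le\tau$. In the second term the state no longer depends on $t'$. Integration over $t'$ therefore replaces $U(t')$ by $\tau\bar U$, and (5.10) applies. The third term is bounded by (5.9) and (5.11). Summing over the intervals, we find

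$$\frac{|R|}\Omega\le C\lambda^2t\left\{\sqrt{\tau s_*}+\sqrt t\Big(\sqrt{s_*/\tau}+s_*\Big)+\lambda\tau\Big(\sqrt{ts_*}+t^{1/4}\Big)\right\}.$$

If $t\le1$, there is one interval, and only the first term occurs. If $t>1$, then $\sqrt t/2\le\tau\le\sqrt t$. In either case,

$$\frac{|R|}\Omega\le C\lambda^2t^{5/4}\big(\sqrt{s_*}+\lambda\sqrt t\,\big)+C\lambda^2t^{3/2}s_* .\tag{6.3}$$

*C. Growth of the entropy*

By (2.4), the change of the entropy is itself a moment of the distribution function. We apply (3.7), the bounds of Sec. VI A, and (6.3) with $\varphi$ proportional to $\kappa$, at every time up to $t$. Since $\lambda^2t^{5/4}\le\lambda\sqrt t$ and $s_0\le s_*$, the result is

$$s_*\le s_0+C\lambda\sqrt{ts_*}+C\lambda^2t+C\lambda^2t^{3/2}s_* .$$

For $t\le c\lambda^{-4/3}$ with $c$ small enough, the last term is at most $s_*/2$. Solving the remaining quadratic inequality gives $s_*\le C\bar s$. Equation (6.3) now becomes

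$$\frac{|R|}\Omega\le C\lambda\sqrt{t\bar s}\,\big(\lambda t^{3/4}+\lambda t\sqrt{\bar s}\,\big).$$

Moreover, $\lambda t\sqrt{\bar s}\le\lambda t\sqrt{s_0}+\lambda t^{3/4}$ in our range of times. This proves (3.10) with $I^{(B)}[f^\kappa]$.

It remains to replace $f^\kappa$ by the exact $f(t')$. Inequality (4.2), applied to $X=\sum_p(\pm n_p)$, gives

$$\sum_p|f_p(t')-f_p^\kappa|\le C\Omega\sqrt{\bar s}.$$

The function $F$ is Lipschitz in its four arguments, and $|\sin\omega u/\omega|\le m_u(\omega)$. By the second bound in (5.5), the replacement changes the integrated Boltzmann term by at most $C\Omega\lambda^2t^{5/4}\sqrt{\bar s}$. This is within the right-hand side of (3.10).

The second inequality in (3.9), with the exact $f$, needs one more observation. For $t\le1$ it is immediate. For $t>1$, the change just found is bounded by $C\Omega\lambda^2t$ when $\bar s\le t^{-1/2}$. To cover larger $\bar s$, we use the time dependence of $f$.

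Let $N_t=\sum_{1}\psi_1n_1$ be any moment with $|\psi_1|\le1$. Since $\|[U,n_p]\|\le C$ by (B.1) below, each $f_p$ changes at a rate of at most $C\lambda$. Integrating by parts in $t'$, we can write the integrated Boltzmann term as

$$-\frac{\lambda^2}4\sum_{1234}|\widetilde V|^2\Delta\varphi\left\{F(f(0))\,\frac{1-\cos\omega t}{\omega^2}+\int_0^t\!dt'\,\frac{1-\cos\omega(t-t')}{\omega^2}\,\frac{dF}{dt'}\right\}.$$

This gives the bound $C\Omega\lambda^2t(1+\lambda t)$, which is of the stated form for $t\le1/\lambda$. For $t>1/\lambda$ and $\bar s>t^{-1/2}$, the argument gives only

$$\frac1\Omega\Big|\int_0^t\!dt'\sum_p\varphi_{\mathbf p}I^{(B)}_p[f]\Big|\le C\lambda^2t\,\big(1+t^{1/4}\sqrt{\bar s}\,\big)\le C\lambda\sqrt{t\bar s}.\tag{6.4}$$

In that corner, the second inequality in (3.9) is thus asserted for $I^{(B)}[f^\kappa]$ only, and (6.4) takes its place for $I^{(B)}[f]$. Neither (3.10) nor anything below is affected.

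## VII. WEAKENING OF INITIAL CORRELATIONS

*A. A sufficient condition*

Expression (6.1) is $t$ times the Uehling–Uhlenbeck collision integral, tested against $\varphi$. The energy delta function is replaced in it by the normalized kernel $(1-\cos\omega t)/\pi t\omega^2$.

Let $\lambda\to0$ with $\lambda t^{3/4}\to0$ and $L\ge t$. By (3.9) and (3.10), if

$$s_0/\lambda^2t\to0,\tag{7.1}$$

then the exact change of $\langle\Phi\rangle$ equals (6.1) up to $o(\Omega\lambda^2t)$. No other information on the initial correlations is needed.

The maximum-entropy ensembles of Ref. [6] are easily included. Let $\varrho(0)\propto e^{-K-S'}$, where $S'=\sum_Ic_I\gamma_I$ is an even Hermitian polynomial of degree at most eight. Here $\gamma_I$ is the product of the Majorana operators in the set $I$. Suppose that $\sum_{I\ni\alpha}|c_I|\le\mu$ for every $\alpha$, so that $\|\nabla S'\|\le\mu\sqrt n$.

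The sum of the two relative entropies of $\varrho(0)$ and $\varrho_\kappa$ equals $-\langle\!\langle S'\rangle\!\rangle$. By (4.2), $s_0\le C\mu\sqrt{s_0}$, that is,

$$s_0\le C\mu^2 .\tag{7.2}$$

No expansion in $\mu$ is involved. For correlations of the natural size $\mu=O(\lambda)$, the relative error of the kinetic equation is $O(\lambda t^{3/4})$. The correlation term is then $O(t^{-1/2})$ on the scale $\lambda^2t$ of the Boltzmann term.

*B. Necessity of the condition*

Take $\varphi=\kappa$ and write (6.1) as $\Omega\lambda^2tP_t$. Since $\Delta\kappa\,F(f^\kappa)\le0$, every term of $P_t$ is nonnegative. It is the Boltzmann entropy production in units of $\lambda^2$.

This quantity stays away from zero in simple examples. Take the on-site interaction with $g=2$, the band of Appendix C, and $\kappa=\cos p_x\cos p_y$. Consider the collision of particles with opposite spins and momenta

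$$(0,\tfrac\pi2),\ (\tfrac\pi2,0)\ \longrightarrow\ (0,0),\ (\tfrac\pi2,\tfrac\pi2),$$

the other components being zero. It has $\omega=0$, $\nabla\omega\ne0$, and $\Delta\kappa=-1$. For $t\ge1$ and $L/t$ large, a fraction at least $c/t$ of all collisions lie near this one and have $|\omega|\le1/t$. Hence $P_t\ge c$.

Now choose the time-reversed state

$$\varrho(0)=e^{iHt}\varrho_\kappa e^{-iHt}.$$

It is obtained from $\varrho_\kappa$ by the Hamiltonian $-H$, which satisfies the same assumptions and has the same Boltzmann term. Equations (2.4) and (3.10) therefore give

$$s_0=\lambda^2t\,[P_t+O(\lambda t^{3/4})].$$

Under the forward evolution this state returns to $\varrho_\kappa$. Thus $\langle K\rangle$ changes by $-\Omega s_0$, while the Boltzmann term is $+\Omega\lambda^2tP_t$. A second application of (3.10) yields

$$\frac1\Omega\int_0^t\!dt'\sum_p\kappa_{\mathbf p}I_p^{(C)}=-2\lambda^2t\,[P_t+O(\lambda t^{3/4})].\tag{7.3}$$

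The first bound in (3.9) is therefore attained up to a constant. The correlation term reverses the sign of the Boltzmann prediction, and the full kinetic equation describes this correctly.

Finally, mix this state with $\varrho_\kappa$, giving it a fixed weight $\epsilon>0$. By convexity the mixture has $s_0\le C\epsilon\lambda^2t$, and its correlation term is $\epsilon$ times (7.3). So, when $P_t\ge c$, the Boltzmann term gives the evolution up to $o(\Omega\lambda^2t)$ uniformly over all states with $s_0\le\sigma$ *if and only if* $\sigma/\lambda^2t\to0$.

## VIII. CONCLUSION

The results may be summarized as follows.

1) The Born kinetic equation with initial correlations follows from the exact dynamics, with the error (3.10). No closure assumption is made, and the bound is uniform in the volume.

2) Arbitrary initial states are admitted. Only their relative entropy enters the error.

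3) For weakly correlated states the equation is accurate for $t\ll\lambda^{-4/3}$, beyond the mean-field time.

4) The weakening of initial correlations is governed by the sharp condition $s_0\ll\lambda^2t$.

The proof is restricted to lattice fermions with bands satisfying (2.6), and to Lipschitz moments of the distribution function. It does not cover the $T$-matrix regime, and it does not reach the kinetic time $\lambda^{-2}$. Heuristically, a state with entropy $s$ can carry long-wavelength Hartree fields of order $\lambda\sqrt s$, which alter the phases in (3.6). This suggests that the term $\lambda t\sqrt{s_0}$ in (3.10), and with it the exponent $4/3$, is intrinsic to this class of states. We have not proved that it is.

## APPENDIX A: BOUNDS FOR NORMAL-ORDERED OPERATORS

We first prove (5.1). Given a division of the indices of $P$, let $R_x,C_x$ be the row and column indices that come from $x$, and let $R_y,C_y$ be those that come from $y$. Let $\nu$ denote the contracted indices. After interchanging $x$ and $y$ if necessary, $R_x$ and $C_y$ are nonempty.

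Then $P=(x\otimes1)(1\otimes y)$, where $x$ is read as the matrix $R_x|C_x\nu$ and $y$ as the matrix $\nu R_y|C_y$. This gives the first inequality. The second follows on viewing the contraction as an ordinary matrix product.

In the rest of this appendix, brackets denote averages in a unit vector $\Psi$. We use the following *splitting*. Adjoin Fermi modes $e_j$ in their vacuum, and put $b_j^\pm=(b_j\pm e_j)/\sqrt2$. These are two mutually anticommuting canonical families. In a normal-ordered monomial of degree $k$, replacing each $b$ by either $b^+$ or $b^-$ multiplies the average by $2^{-k/2}$. Each family contains on average $N/2$ excitations.

Call operators $G_1,\dots,G_n$ *admissible* if they anticommute with all $b_l$ and $b_l^\dagger$, and the block matrix $(\{G_\beta,G_{\beta'}^\dagger\})$ has norm at most one. They may act on additional degrees of freedom. Put $M=\sum_\beta\langle G_\beta^\dagger G_\beta\rangle$. Let $c_n$ be the least constant such that

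$$\Big|\sum P_{\beta'\beta ll'}\langle G_{\beta'}^\dagger G_\beta\,b_l^\dagger b_{l'}\rangle\Big|\le c_n\,w(P)\,(N+M)\tag{A.1}$$

for all $P$, all admissible families, and all $\Psi$. It is finite, because each term is at most $w(P)M$. We shall show that it is bounded independently of $n$.

The splitting, with $G=b^+$ and with $b^-$ in place of $b$, gives

$$\Big|\sum P_{jkll'}\langle b_j^\dagger b_k^\dagger b_lb_{l'}\rangle\Big|\le4c_n\,w(P)\,N .\tag{A.2}$$

Let $D_{j\beta}$ be quadratic in $b$ and $b^\dagger$, and put $Y_j=\sum_\beta G_\beta D_{j\beta}$. Since the $D$'s commute with the $G$'s,

$$\{Y_j^\dagger,Y_j\}=\sum_{\beta\beta'}\{G_\beta,G_{\beta'}^\dagger\}D_{j\beta}D_{j\beta'}^\dagger+\sum_{\beta\beta'}G_{\beta'}^\dagger G_\beta\,[D_{j\beta'}^\dagger,D_{j\beta}].$$

By admissibility,

$$\sum_j\|Y_j\Psi\|^2\le\sum_{j\beta}\langle D_{j\beta}D_{j\beta}^\dagger\rangle+\sum_{j\beta\beta'}\langle G_{\beta'}^\dagger G_\beta[D_{j\beta'}^\dagger,D_{j\beta}]\rangle .\tag{A.3}$$

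Take $D_{j\beta}=\sum P_{j\beta ll'}b_l^\dagger b_{l'}$, and write $w=w(P)$. After normal ordering, the first sum contains one term $b^\dagger b^\dagger bb$ and one term $b^\dagger b$. Their coefficients are contractions of $P$ with $P^*$ over two and three indices. By (5.1) and (A.2), this sum is at most $(4c_n+1)w^2N$.

The second sum consists of two terms of the form (A.1), each with a tensor contracted over two indices. It is at most $2c_nw^2(N+M)$. Hence

$$\sum_j\|Y_j\Psi\|^2\le(6c_n+1)\,w^2\,(N+M).\tag{A.4}$$

The left-hand side of (A.1) equals $|\sum_j(G_j\Psi,Y_j\Psi)|$. The Schwarz inequality gives $c_n^2\le6c_n+1$, and so $c_n<7$.

Next take $D_{j\beta}=\sum P_{j\beta ll'}b_l^\dagger b_{l'}^\dagger$. The first sum in (A.3) is now directly of the form (A.2). The commutator produces four terms of the form (A.1), and a numerical matrix in $\beta,\beta'$ of norm at most $2w^2$. Thus (A.4) holds for this $D$ as well, with another absolute constant.

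To prove (5.2), expand $T_\alpha$ into eight normal-ordered terms, each with a definite pattern of creation and annihilation operators. Since $\|Z\|\le\sqrt2$, the tensor norms change by bounded factors. For each such term, use $\|T_\alpha\Psi\|^2\le\langle\{T_\alpha^\dagger,T_\alpha\}\rangle$ and normal-order the anticommutator.

The uncontracted terms cancel because $T_\alpha$ is odd. After summing over $\alpha$, the others have the forms $b^\dagger b^\dagger bb$, $b^\dagger b$, and a constant. The first two are bounded by $Cw(y)^2N$, by (5.1) and (A.2). The constant is bounded by $C\|y\|_2^2$. This proves (5.2). The argument applies to any single pattern with any coefficient tensor.

For (5.3), every term of $X_P$, or its adjoint, ends in an annihilation operator. Its average thus has the form $\sum_j(Y_j'\Psi,b_j\Psi)$, where $Y_j'$ is linear or a normal-ordered cubic. In the linear case, $\sum_j\|Y_j'\Psi\|^2\le C\|P\|_2^2$. In the cubic case we use the bound just proved. The Schwarz inequality gives (5.3).

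To prove (5.4), apply the splitting, building $J_\alpha$ from $b^+$ and $T_\alpha$ from $b^-$. Then

$$\Big\langle\sum_\alpha{:}J_\alpha T_\alpha{:}\Big\rangle=8\Big\langle\sum_\alpha J_\alpha^+T_\alpha^-\Big\rangle .$$

The operators $G_\alpha=iJ_\alpha^+/C$ are Hermitian, and for $C$ large enough they are admissible with respect to $b^-$. By (5.2), $M\le C(\|x\|_2^2+N)$.

A term of $T_\alpha^-$ with two or three annihilation operators can be written as $\sum_jD_{j\alpha}^\dagger b_j^-$, where $D$ is of one of the two types treated above. Its contribution is proportional to $\sum_j(Y_j\Psi,b_j^-\Psi)$. By (A.4), this is at most $Cw(y)\sqrt{N(N+M)}$. The remaining terms reduce to these on taking adjoints, because $G_\alpha$ is Hermitian and anticommutes with $T_\alpha^-$. This proves (5.4).

## APPENDIX B: COMMUTATORS WITH THE INTERACTION

We use Majorana operators on the sites, and regard their index set as the group of lattice translations times $\mathbb Z_g\times\mathbb Z_2$. The operator $U$ is $V$ minus its Hartree–Fock part, up to a constant. Both parts have summable position kernels. Hence

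$$\partial_\alpha U=\sum_\ell c_\ell(\alpha)\,\Gamma_\ell(\alpha),\qquad\sum_\ell\max_\alpha|c_\ell(\alpha)|\le C,\tag{B.1}$$

where $\Gamma_\ell(\alpha)$ is a product of one or three Majorana operators whose indices are fixed shifts of $\alpha$. In particular, $U=\sum_IU_I\gamma_I$ with $|I|\le4$ and $\sum_{I\ni\alpha}|U_I|\le C$.

Consider first the block matrix required in (5.4). Evolution with $H_1$ rotates the $\gamma$'s by an orthogonal matrix, and $J_\alpha=\frac14\partial_\alpha\bar U$. The block matrix is therefore an average of matrices

$$\big(\{(\partial_\alpha U)(t'),(\partial_\beta U)(t'')\}\big)_{\alpha\beta},$$

multiplied on both sides by orthogonal matrices. By (B.1), it suffices to bound the matrix with entries $\{\Gamma_\ell(\alpha)(t'),\Gamma_{\ell'}(\beta)(t'')\}$.

Move all operators at time $t''$ to the right, using $\{\gamma_\alpha(t'),\gamma_\beta(t'')\}=2O_{\alpha\beta}$ with $O$ orthogonal. We obtain a bounded number of terms of the form

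$$(\text{unitary depending on }\alpha)\ \Xi_{\alpha\beta}\ (\text{unitary depending on }\beta).$$

Here $\Xi$ is an entrywise product of one, two, or three copies of $2O$, with rows and columns permuted. The norm of an entrywise product is at most the product of the norms. Each term therefore has norm at most eight, as required.

We turn to (5.8). By rotation invariance we may take $t=0$. We need two inequalities for a column $Y$ of polynomials of degree at most $k$ and definite parity:

$$\|[U,Y]\|\le Ck\|Y\|,\qquad\|\nabla Y\|\le\sqrt3\,k\|Y\| .\tag{B.2}$$

A bound of the first type in the Frobenius norm was obtained in Ref. [23].

The operator $V$ is diagonal in the site occupations. A polynomial of degree $k$ changes at most $k$ of them, and so changes $V$ by at most $gk$. A matrix element of $e^{i\theta V}Ye^{-i\theta V}$ between unit vectors is thus a sum of exponentials with frequencies at most $gk$, bounded by $\|Y\|$. Bernstein's inequality [24] bounds the derivative of such a sum by the largest frequency times its supremum. Hence $\|[V,Y]\|\le gk\|Y\|$. The same argument in the momentum basis applies to the Hartree–Fock part. This proves the first inequality.

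For the second, let $\Pi_\alpha X=\gamma_\alpha\partial_\alpha X$. This is the projection on the monomials containing $\gamma_\alpha$, and $\mathcal D=\sum_\alpha\Pi_\alpha$ counts the degree. The map $1-2\Pi_\alpha$ is the automorphism $\gamma_\alpha\to-\gamma_\alpha$. It follows that

$$2\sum_\alpha(\partial_\alpha Y)^\dagger\partial_\alpha Y=(\mathcal DY)^\dagger Y+Y^\dagger\mathcal DY-\mathcal D(Y^\dagger Y).$$

For $|r|\le1$, the map $r^{\mathcal D}$ is an average of sign-changing automorphisms, and hence a contraction. Markov's inequality [24] states that $|q'(1)|\le k^2\max_{[-1,1]}|q|$ for a polynomial $q$ of degree $k$. It gives $\|\mathcal DY\|\le k^2\|Y\|$ and $\|\mathcal D(Y^\dagger Y)\|\le4k^2\|Y\|^2$. This proves the second inequality.

Now write

$$\partial_\alpha[U,X]=[U,\partial_\alpha X]+[\partial_\alpha U,X].$$

The first column is bounded by (B.2). For the second, note that for even $X$ and any set $I$,

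$$[\gamma_I,X]=\gamma_I\Big\{1-\prod_{\beta\in I}(1-2\Pi_\beta)\Big\}X .$$

This is a sum of multiple derivatives $\partial_{I'}X$, $\emptyset\ne I'\subset I$, each multiplied on the left by a unitary operator and a bounded number. For a unit vector $\psi$, the Schwarz inequality gives

$$\sum_\alpha\|[\partial_\alpha U,X]\psi\|^2\le C\sum_I|U_I|\sum_{\substack{\emptyset\ne I'\subset I\\|I'|\le3}}\|\partial_{I'}X\psi\|^2\le C\sum_{j=1}^3\|\nabla^jX\|^2 .$$

Applying the second inequality of (B.2) to the columns $\nabla X$ and $\nabla^2X$ completes the proof of (5.8).

## APPENDIX C: BANDS SATISFYING THE ASSUMPTIONS

Let $d\ge3$ and

$$\varepsilon_{\mathbf p}=\sum_{i=1}^de(p_i),\qquad e(k)=-\cos k-a\cos2k,\qquad0<|a|<\tfrac1{12}.$$

Let $v$ have finite range and be supported on the coordinate axes. Then $E_{\mathbf p}=\text{const}+\sum_ie_i(p_i)$, where $e_i-e$ is a trigonometric polynomial of bounded degree with coefficients $O(\lambda)$. The lower bounds on derivatives used below are stable under such perturbations. For small $\lambda$ it therefore suffices to check them for $e$. Constants in this appendix may depend on $a$ and on the range of $v$.

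All functions in (2.6) are uniformly Lipschitz. For $\delta\ge1/L$, we may thus replace counting by Lebesgue measure, at the cost of changing $\delta$ to $C\delta$. We use two standard results.

Esseen's inequality [25] bounds the probability of an interval of length $2\delta$ by $C\delta\int_{|u|\le1/\delta}|\chi(u)|\,du$, where $\chi$ is the characteristic function.

Van der Corput's lemma [26] bounds $|\int e^{iu\psi}dk|$ over an interval by $C(\eta|u|)^{-1/j}$ if $|\psi^{(j)}|\ge\eta$ there and $j\ge2$. Subdividing the circle gives decay $|u|^{-1/j}$ whenever $\sum_{l=1}^j|\psi^{(l)}|$ is bounded below and $\psi$ has bounded derivatives.

For the first condition,

$$e(Q/2+k)+e(Q/2-k)=-2\cos(Q/2)\cos k-2a\cos Q\cos2k .$$

The two coefficients never vanish together. Hence the first four derivatives in $k$ have no common zero, and by compactness their absolute values have a sum bounded below. Each direction contributes $|u|^{-1/4}$ to $\chi$. Two directions already give the bound $C\delta^{1/2}$.

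For the second condition, choose the direction in which the component $q$ of $\mathbf q$ is largest. Then

$$e(k+q/2)-e(k-q/2)=2\sin(q/2)\,\psi(k),\qquad\psi(k)=\sin k+2a\cos(q/2)\sin2k .$$

Since $|\psi'|+|\psi''|\ge1-12|a|$, we have $|\chi(u)|\le C(|\mathbf q||u|)^{-1/2}$. The resulting bound $C(\delta/|\mathbf q|)^{1/2}$ is stronger than required.

For the third condition, let $\mathcal K_u(r)=(2\pi)^{-1}\int dk\,e^{ikr-iue(k)}$. By Fourier expansion, $|\chi(u)|$ is at most the product over directions of $\sum_r|\mathcal K_u(r)|^3$. This is the dispersive quantity used in Refs. [14,27].

We have $|e''|+|e'''|\ge1-12|a|$. For small $\eta$, the set $|e''|\le\eta$ therefore consists of a bounded number of intervals, of total length $O(\eta)$. The part of $\mathcal K_u$ coming from this set has squared $\ell^2$ norm $O(\eta)$ and supremum $O(|u|^{-1/3})$. The other part has $\ell^2$ norm at most one and supremum $O((\eta|u|)^{-1/2})$. Choosing $\eta=|u|^{-1/9}$ for large $|u|$, we obtain

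$$\sum_r|\mathcal K_u(r)|^3\le C|u|^{-4/9}.$$

For $d\ge3$ the characteristic function is integrable, uniformly in $\mathbf p$. This gives the last of conditions (2.6).
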